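\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{On the Gaussian X Network with Confidential Messages and with Eavesdroppers: Achievable Schemes and Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian X network in which each of $M$ transmitters has a message for each of $K$ receivers, and no receiver may learn the messages of the others. Its sum secure degrees of freedom (s.d.o.f.) were known to lie between $\frac{K(M-1)}{K+M-1}$ and $\frac{K(M-1)}{K+M-2}$, and the gap was open for $K\geq3$. We show that the upper bound is tight, both for fading gains and for almost all constant gains. Confidentiality therefore costs exactly one transmitter. Our scheme resembles the periodic bit-level jamming of deterministic wiretap models, with levels indexed by a product of cyclic groups. Moreover, we show that the sum s.d.o.f. are $\frac{K(M-1)}{K+M-2+1/M}$ in the presence of eavesdroppers with known gains, and $\frac{K(M-1)}{K+M-1}$ in the presence of an eavesdropper with unknown fading gains. In all three models we determine the whole region of s.d.o.f. that the $K$ receivers can obtain simultaneously.
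\end{abstract}

\section{Introduction}
Information-theoretic secrecy over noisy channels goes back to Wyner \cite{Wyner} and to Csisz\'ar and K\"orner \cite{CK}. With several transmitters, a new tool becomes available: one user can protect another by sending noise. This is the cooperative jamming of Tekin and Yener \cite{TY}. At high power, jamming is useful only if it hides the messages from the unintended nodes while taking little room at the intended ones. It is therefore combined with interference alignment, either over fading states \cite{CJ08} or over rationally independent multiples of a constant gain \cite{Mot}. In this way Xie and Ulukus found the secure degrees of freedom (s.d.o.f.) of the wiretap channel with helpers, the multiple access wiretap channel and the interference channel \cite{XU14,XU15}.

The X network is the single-hop network with a message on every link. Without secrecy, $M$ transmitters and $K$ receivers have $\frac{KM}{K+M-1}$ degrees of freedom \cite{CJ09,Mot}. With confidential messages, each receiver is the destination of $M$ messages and an eavesdropper on all the others. A jamming signal that protects one receiver's messages must then also be harmless at that receiver, and this has to hold for all $K$ receivers at once.

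{\bf Previous and related work:}
Secrecy in X networks was first studied by Gou and Jafar \cite{GJ}. The closest work to ours is by Wang, Xiao, Skoglund and Poor \cite{WXSP}. They proved that the sum s.d.o.f. are at most $\frac{K(M-1)}{K+M-2}$, and they attained this value for $K=2$ with fading gains. For $K\geq3$ they achieved $\frac{K(M-1)}{K+M-1}$, also in the presence of an external eavesdropper. To our knowledge, this gap has remained open.

A mechanism similar to ours appears in the work of Fritschek and Wunder \cite{FW} on two transmitters, one receiver and one eavesdropper. In the linear deterministic model \cite{ADT}, they assign bit-levels to messages and to jamming in a periodic pattern. The two signals are shifted against each other by different amounts at the two outputs. The same jamming levels therefore cover the messages at one output and miss them at the other. They then translate the pattern to the Gaussian channel. Periodic level patterns were used earlier for alignment without secrecy in \cite{CJS}. Cyclic shifts appear in alignment by propagation delay \cite{MSM}, and products of cyclic shifts in storage codes \cite{TWB}. Alignment at several eavesdroppers is due to Khisti \cite{Khisti}. Eavesdroppers with unknown gains were treated in \cite{MXU}, using the aligned image sets of Davoodi and Jafar \cite{DJ}.

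{\bf Contributions:}
We close the gap of \cite{WXSP} for all $M$ and $K$. We first define patterns, similar to the periodic ones of \cite{FW}, on levels indexed by a finite abelian group. We show that every such pattern can be realized on the Gaussian network, with shifts that the designer may choose freely. We then give a pattern on $\Z_K^{M-1}$ in which a single jamming set covers all unintended messages at every receiver and no intended one. Further patterns settle the networks with known and with unknown eavesdroppers, and yield the full regions of per-receiver s.d.o.f. Our converse follows the method of \cite{XU14,WXSP,MXU}. We claim no novelty for the upper bounds on the \emph{sum} in the two models with known gains. The main contribution is achievability.

\section{System Model}
There are $M\geq2$ transmitters and $K$ receivers, all with one antenna. Receivers and eavesdroppers together are called \emph{observers}. At time $i$, observer $r$ sees
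\begin{equation}
Y_r(i)=\sum_{m=1}^M h_{rm}(i)X_m(i)+Z_r(i),
\end{equation}
with independent noise $Z_r(i)\sim\mathcal N(0,1)$. The inputs are real and have average power at most $P$. We treat two kinds of gains.
\begin{itemize}
\item \emph{Constant gains} are fixed, nonzero and known to all nodes.
\item \emph{Fading gains} form an array that is i.i.d. in time and has a joint density, with magnitudes bounded away from $0$ and $\infty$. All nodes know the current gains. Our upper bounds also allow knowledge of future gains.
\end{itemize}

Transmitter $m$ has a uniform message $W_{km}$ of rate $R_{km}$ for each receiver $k$. The messages are independent. Encoders may use private randomness, but they share none. We write $W_k=(W_{k1},\dots,W_{kM})$, $W$ for all messages, and $W_{-k}$ for all except $W_k$. For an eavesdropper $r$, we let $W_r$ be empty and $W_{-r}=W$. Rates are achievable if each receiver $k$ decodes $W_k$ with vanishing error probability as the block length $n$ grows, and
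\begin{equation}\label{sec}
I(W_{-r};Y_r^n|W_r)=o(n)
\end{equation}
for every observer $r$. Throughout, information quantities are conditioned on the gains known to the observer. We consider three networks.

\subsubsection{X-CM} The network with confidential messages has $K\geq2$ receivers and no eavesdropper.

\subsubsection{X-KE} There are $K\geq1$ receivers and a finite, positive number of non-colluding eavesdroppers. Their gains are known, like those of the receivers.

\subsubsection{X-UE} There are $K\geq1$ receivers and one eavesdropper with output $Y_0=\sum_m g_mX_m+Z_0$. The gains $g_m(i)$ are i.i.d. in $m$ and $i$, with a bounded density on a bounded interval. They are independent of everything else and known only to the eavesdropper.

\subsection{Secure Degrees of Freedom}
Let $L=\frac12\log P$, with logarithms to base 2, and let $R_k=\sum_mR_{km}$. A vector $D=(D_1,\dots,D_K)\geq0$ is achievable if there are achievable rates with $\liminf_{P\to\infty}R_k/L\geq D_k$ for all $k$. The s.d.o.f. region is the closure of the set of these vectors. We write $D_\Sigma$, $D_{\max}$ and $D_{\min}$ for the sum, the largest and the smallest entry of $D$. The letter $c$ denotes positive constants that do not depend on $P$ or $n$ and may change from line to line.

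\subsection{The Deterministic Level Model}
In the linear deterministic model a signal is a column of levels, and a link shifts this column. We keep both features, but index the levels by a finite abelian group $G$. An \emph{allocation} consists of
\begin{itemize}
\item a shift $e_{rm}\in G$ for each link with known gain,
\item a set $V_{km}\subseteq G$ of levels for each message, and
\item a set $J_m\subseteq G$ of levels jammed by each transmitter.
\end{itemize}
The levels jammed at observer $r$ are
\begin{equation*}
\cC_r=\bigcup_{m}(J_m+e_{rm}).
\end{equation*}
The allocation is \emph{valid} if it satisfies two conditions.
\begin{itemize}
\item[(S)] $V_{km}+e_{rm}\subseteq\cC_r$ for all $k,m$ and every observer $r\neq k$ with known gains.
\item[(D)] For each receiver $k$, the $M+1$ sets $\cC_k$ and $V_{km}+e_{km}$, $1\leq m\leq M$, are pairwise disjoint.
\end{itemize}
Thus unintended messages are covered by jamming, and intended messages arrive on clean levels. The \emph{width} of a valid allocation is the largest number of levels occupied at a receiver,
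\begin{equation*}
T=\max_k\Big(|\cC_k|+\sum_m|V_{km}|\Big).
\end{equation*}
The \emph{share} of receiver $k$ is $\sum_m|V_{km}|/T$.

\section{Main Results}
\subsection{Results for the Level Model}
\begin{theorem}\label{thm:level}
Let $\cB$ be a set of $t\geq1$ receivers. In each of the following cases there is a valid allocation that gives share $x$ to every receiver in $\cB$.
\begin{enumerate}
\item[(a)] There is no eavesdropper, $t=K\geq2$, and
\[x=\frac{M-1}{K+M-2}.\]
\item[(b)] There are finitely many known eavesdroppers, possibly none, and
\[x=\frac{M(M-1)}{tM+(M-1)^2}.\]
\item[(c)] There is no known eavesdropper, and
\[x=\frac{M-1}{t+M-1}.\]
This allocation also satisfies $\sum_m|J_m|=T$.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:level}. The last property in (c) will let the jamming fill the output of an unknown eavesdropper.

\subsection{Results for the X-CM}
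\begin{theorem}\label{thm:cm-ach}
For fading gains, and for Lebesgue-almost all constant gains, the s.d.o.f. region of the X-CM contains every $D\geq0$ with
\begin{equation}\label{cm}
MD_\Sigma+(M-1)^2D_{\max}-D_{\min}\leq M(M-1).
\end{equation}
\end{theorem}
The corresponding upper bound needs no exceptional set.
\begin{theorem}\label{thm:cm-con}
For fading gains, and for all constant gains, every point of the s.d.o.f. region of the X-CM satisfies \eqref{cm}.
\end{theorem}

\subsection{Results for the X-KE and the X-UE}
\begin{theorem}\label{thm:e-ach}
For fading gains, and for almost all constant gains, the s.d.o.f. region of the X-KE contains every $D\geq0$ with
\begin{equation}\label{ke}
MD_\Sigma+(M-1)^2D_{\max}\leq M(M-1),
\end{equation}
and that of the X-UE contains every $D\geq0$ with
\begin{equation}\label{ue}
D_\Sigma+(M-1)D_{\max}\leq M-1.
\end{equation}
\end{theorem}
\begin{theorem}\label{thm:e-con}
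For fading gains, and for all constant gains, every point of the s.d.o.f. region satisfies \eqref{ke} in the X-KE and \eqref{ue} in the X-UE.
\end{theorem}
The three regions are convex and invariant under permutations of the receivers. Hence $D_\Sigma$ is maximized at a point with equal entries, which gives the following result.
\begin{corollary}
For fading gains, and for almost all constant gains, the sum s.d.o.f. of the X-CM, the X-KE and the X-UE are, respectively,
\begin{equation*}
\frac{K(M-1)}{K+M-2},\quad \frac{K(M-1)}{K+M-2+\frac1M},\quad \frac{K(M-1)}{K+M-1}.
\end{equation*}
\end{corollary}

\subsection{Discussion}
The first value equals the degrees of freedom of an X network with $M-1$ transmitters and no secrecy constraint. Indeed, one transmitter in our scheme only jams, and its signal takes no room beyond what the interference occupies anyway. For $M=K=3$ the three values are $3/2$, $18/13$ and $6/5$, while the achievable value in \cite{WXSP} is $6/5$. That earlier value thus turns out to be the exact answer for an eavesdropper with unknown gains. For $K=1$, the last two values reduce to the multiple access results of \cite{XU14} and \cite{MXU}.

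Unlike the schemes of \cite{FW}, ours need no difference in signal strength between the links. The price is an exceptional set of constant gains. Some exception is unavoidable: if all gains are equal, the observers are statistically identical and no secret rate is positive.

\section{Analysis of the Approximative Model}\label{sec:level}
\subsection{Proof of Theorem 1(a): The Cyclic Allocation}
For an integer $q\geq2$, let $G=\Z_q^{M-1}$ with unit vectors $u_1,\dots,u_{M-1}$. For $m<M$ and $s\in\Z_q$, define
\begin{align*}
N&=\{z\in G: z_l\neq0\text{ for all }l\},\\
F_m(s)&=\{z\in G: z_m=s,\ z_l\neq0\text{ for all }l\neq m\}.
\end{align*}
With $v=(q-1)^{M-2}$, we have $|F_m(s)|=v$ and $|N|=(q-1)v$. We use three facts.
\begin{enumerate}
\item $F_m(s)+s'u_m=F_m(s+s')$.
\item $F_m(s)\subseteq N$ whenever $s\neq0$.
\item The sets $N,F_1(0),\dots,F_{M-1}(0)$ are pairwise disjoint. Indeed, points of $N$ have no zero coordinate, and the only zero coordinate of a point of $F_m(0)$ is the $m$th.
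\end{enumerate}
Give each receiver $r$ a residue $\rho(r)\in\Z_q$. For $m<M$ and $k\in\cB$, set
\begin{equation}\label{cyc}
\begin{aligned}
e_{rm}&=\rho(r)u_m, & V_{km}&=F_m(-\rho(k)),\\
e_{rM}&=0, & J_M&=N.
\end{aligned}
\end{equation}
All other message sets are empty. By the first fact,
\begin{equation}\label{land}
V_{km}+e_{rm}=F_m(\rho(r)-\rho(k)).
\end{equation}

For part (a), take $q=K$ and $\rho(k)=k\bmod K$, and let $J_m$ be empty for $m<M$. Then $\cC_r=N$ for every $r$. If $r\neq k$, the set \eqref{land} lies in $N$, which is (S). If $r=k$, it equals $F_m(0)$, and the third fact gives (D). Each receiver has $(M-1)v$ message levels, and $T=(K-1)v+(M-1)v$. This is the claimed share.\qed

For $M=K=3$, receiver $k$ sees the following pattern, in which four of the eight occupied levels are useful.
\begin{center}
\begin{tabular}{c|ccc}
 & $z_1=0$ & $z_1=1$ & $z_1=2$\\\hline
$z_2=0$ & empty & $W_{k2}$ & $W_{k2}$\\
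$z_2=1$ & $W_{k1}$ & jammed & jammed\\
$z_2=2$ & $W_{k1}$ & jammed & jammed
\end{tabular}
\end{center}

\subsection{Proof of Theorem 1(b): Known Eavesdroppers}
We stack $t$ copies of the multiple access pattern of \cite{XU14}, so that each copy is unaffected by the shifts of the other observers. Relabel the receivers so that $\cB=\{1,\dots,t\}$. Let $G=\Z_t\times(\Z_3^M)^t$, with elements $(y,z_1,\dots,z_t)$, and let $u_1,\dots,u_M$ be the unit vectors of $\Z_3^M$.

For $k\in\cB$, the shift $e_{km}$ adds $u_m$ to $z_k$ and changes nothing else. All other observers have shift zero. For $k\in\cB$, put
\begin{gather*}
\Omega_{kl}=\{y=k\bmod t,\ z_k=-u_l\},\\
V_{km}=\bigcup_{l\neq m}\Omega_{kl},\qquad J_m=\bigcup_{k\in\cB}\Omega_{km}.
\end{gather*}
The other message sets are empty. The sets $\Omega_{kl}$ are disjoint, and each has size $v=3^{M(t-1)}$.

If $r\neq k$, every shift $e_{rm}$ maps $\Omega_{kl}$ onto itself. Hence $\Omega_{kl}\subseteq J_l+e_{rl}\subseteq\cC_r$, and (S) follows.

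At receiver $k\in\cB$, the set $\cC_k$ consists of $\{y=k,\ z_k=0\}$ and the $(t-1)M$ sets $\Omega_{jl}$ with $j\neq k$. The intended messages arrive on the sets $\{y=k,\ z_k=u_m-u_l\}$ with $l\neq m$. The $M(M-1)$ vectors $u_m-u_l$ are distinct and nonzero in $\Z_3^M$, which gives (D). The number of occupied levels is
\begin{equation*}
\big(1+(t-1)M+M(M-1)\big)v=\big(tM+(M-1)^2\big)v,
\end{equation*}
of which $M(M-1)v$ are useful. Receivers outside $\cB$ have only $tMv$ occupied levels. The share is as claimed.\qed

\subsection{Proof of Theorem 1(c): Additional Jamming}
Use \eqref{cyc} with $q=t+1$. Let $\rho$ map $\cB$ bijectively onto the nonzero residues, and let $\rho(r)=0$ for $r\notin\cB$. In addition, set $J_m=F_m(0)$ for $m<M$.

Every $\cC_r$ contains $N$, so (S) follows from \eqref{land}. At $k\in\cB$, the additional jamming arrives on $F_m(\rho(k))\subseteq N$. Thus $\cC_k=N$, and (D) holds as before. Every receiver, in $\cB$ or not, has occupied levels $N\cup\bigcup_mF_m(0)$. Therefore $T=(t+M-1)v=\sum_m|J_m|$, and each receiver in $\cB$ has $(M-1)v$ message levels.\qed

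\section{Analysis of the Gaussian X Network with Confidential Messages}
\subsection{Proof of Theorem 2: Achievable Region}
We use two published results. The first is the number-theoretic basis of real interference alignment.

\begin{lemma}[Kleinbock and Margulis \cite{KM}]\label{km}
Let $f_1,\dots,f_s$ be real analytic on a domain in $\mathbb R^p$, and let $1,f_1,\dots,f_s$ be linearly independent over $\mathbb R$. For almost every point $w$ and every $\delta>0$, there is $\kappa>0$ such that
\begin{equation*}
\Big|a_0+\sum_{j=1}^sa_jf_j(w)\Big|\geq\kappa\big(\max_j|a_j|\big)^{-s-\delta}
\end{equation*}
for all nonzero integer vectors $(a_0,\dots,a_s)$.
\end{lemma}

The second is the random coding theorem for wiretap channels.

\begin{lemma}[\cite{CK,LKPS}]\label{wt}
Let an input $v$ with finite alphabet drive memoryless channels with outputs $Y$ and $Y'_1,\dots,Y'_p$. For each of $2^{nR}$ messages, draw $2^{nR'}$ codewords i.i.d. from the law of $v$, and send one of them chosen uniformly. Suppose that $R+R'<I(v;Y)$ and $R'>\max_jI(v;Y'_j)$. Then, averaged over the codebook, the error probability at $Y$ tends to zero and the information about the message at each $Y'_j$ is $o(n)$.
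\end{lemma}

The next lemma translates the level model to the Gaussian network.

\begin{lemma}\label{transfer}
Fix a valid allocation for the X-CM or the X-KE. For fading gains, and for almost all constant gains, the vector of its shares lies in the s.d.o.f. region.
\end{lemma}

\begin{proof}
\emph{1) Levels as classes of monomials.}
Let $\Lambda$ be the number of links with known gains. Let $\theta$ be one more variable, and fix a bijection $\iota:G\to\{0,\dots,|G|-1\}$. For $\xi\in G$ and nonnegative integers $a_{rm}$, we assign to the monomial
\begin{equation*}
\omega=\theta^{\iota(\xi)}\prod_{r,m}h_{rm}^{a_{rm}}\quad\text{the level}\quad \xi+\sum_{r,m}a_{rm}e_{rm}\in G.
\end{equation*}
Multiplication by $h_{rm}$ then shifts the level by $e_{rm}$. For $S\subseteq G$, let $[S]_\alpha^\beta$ be the set of these monomials with level in $S$ and with $\alpha\leq a_{rm}\leq\beta$ for all links. For each choice of the $a_{rm}$, every level arises from exactly one $\xi$. Hence
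\begin{equation}\label{count}
\big|[S]_\alpha^\beta\big|=|S|(\beta-\alpha+1)^\Lambda.
\end{equation}

\emph{2) Signals.}
Fix an integer $b\geq1$, and let $\tau=T(b+3)^\Lambda$. One symbol lasts $\nu$ channel uses, where $\nu=1$ for constant gains and $\nu=\tau$ for fading gains. In these uses, $\theta$ takes fixed values $\theta_1,\dots,\theta_\nu\in[1,2]$, and the monomials are evaluated at the current gains. Put $Q=\lfloor P^{\nu/(2\tau+4)}\rfloor$, so that
\begin{equation}\label{logQ}
\frac{\log Q}{\nu}=\frac{L}{\tau+2}-o(1).
\end{equation}
Transmitter $m$ sends
\begin{equation*}
X_m=\gamma\Bigg(\sum_k\sum_{\omega\in[V_{km}]_1^b}v_{km,\omega}\,\omega+\sum_{\omega\in[J_m]_0^{b+1}}j_{m,\omega}\,\omega\Bigg).
\end{equation*}
All coefficients are independent and uniform on $\{0,\dots,Q-1\}$. We take $\gamma=c\sqrt P/Q$, with $c$ small enough that $|X_m|\leq\sqrt P$. We write $v_{km}$ for the vector of coefficients $v_{km,\omega}$.

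\emph{3) Resolving monomials.}
Suppose a node observes $\gamma\sum_{j=1}^sa_j\omega_j$ plus noise during one symbol. Here the $\omega_j$ are $s\leq\tau$ distinct monomials, and the $a_j$ are integers of size $O(Q)$. We claim that the node can recover all $a_j$, with error probability tending to zero as $P\to\infty$.

For constant gains, apply Lemma~\ref{km} with $\delta=1$ to the ratios $\omega_j/\omega_1$ on each open orthant. For almost all values of $\theta$ and the gains, distinct coefficient vectors give points at distance at least $c\gamma Q^{-\tau}$. This is at least $cQ$, since $Q^{\tau+2}\leq\sqrt P$, and so it tends to infinity. By Fubini's theorem, for almost all gains some $\theta_1$ works for all of the countably many lists of monomials.

For fading gains, consider the $\tau\times s$ matrix of the values of the monomials in the $\tau$ channel uses. Distinct monomials are linearly independent functions. Hence an $s\times s$ minor is a nonzero polynomial in the $\theta_i$ and the gains. For almost every choice of the $\theta_i$ it remains a nonzero polynomial in the gains, so the matrix almost surely has full column rank. Since $\gamma\to\infty$, inversion followed by rounding has vanishing error probability for almost every realization. Dominated convergence gives the claim.

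\emph{4) Decoding.}
By (S), every monomial arriving at receiver $k$ has its level in $\cC_k$ or in one of the sets $V_{km}+e_{km}$. Its exponents are at most $b+2$. By \eqref{count} there are at most $\tau$ such monomials, so step 3 applies.

For $\omega\in[V_{km}]_1^b$, condition (D) shows that the coefficient of $\omega h_{km}$ is $v_{km,\omega}$ alone. Fano's inequality gives
\begin{equation}\label{main}
I(v_{km};Y_k)\geq(1-o(1))\,|V_{km}|\,b^\Lambda\log Q.
\end{equation}

\emph{5) Leakage.}
Fix an observer $r\neq k$ and a monomial $\omega\in[V_{km}]_1^b$. By (S), there is a transmitter $l$ such that $\omega'=\omega h_{rm}/h_{rl}$ has its level in $J_l$. The exponents of $\omega'$ lie between $0$ and $b+1$. Thus $j_{l,\omega'}$ is one of the jamming coefficients, and it arrives on the same monomial as $v_{km,\omega}$.

Different $\omega$ arrive on different monomials, so they are paired with different jamming coefficients. Therefore $Y_r$ depends on these pairs only through the sums $v_{km,\omega}+j_{l,\omega'}$. Each sum reveals at most $\log(2Q)-\log Q=1$ bit about $v_{km,\omega}$. Writing $v_{\rm rest}$ for all other message coefficients, we obtain
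\begin{equation}\label{leak}
I(v_{km};Y_r|v_{\rm rest})\leq|V_{km}|\,b^\Lambda,
\end{equation}
which does not depend on $P$.

\emph{6) Outer code.}
Encode each $W_{km}$ with its own independent codebook from Lemma~\ref{wt}, and draw the jamming coefficients i.i.d. Averaged over the other codebooks, the other streams are i.i.d. The channel from $v_{km}$ to receiver $k$ is then memoryless.

For secrecy, give observer $r\neq k$ the codewords of all other streams. It can subtract them, which leaves a memoryless channel whose mutual information is bounded in \eqref{leak}. By the chain rule and the independence of the streams,
\begin{equation*}
I(W_{-r};Y_r^n|W_r)\leq\sum_{k\neq r}\sum_mI(W_{km};Y_r^n|v_{\rm rest}^n),
\end{equation*}
where $v_{\rm rest}$ refers to the stream in the summand. Lemma~\ref{wt} makes each term $o(n)$ on average. Markov's inequality then selects codebooks that satisfy all of the finitely many constraints.

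Hence we achieve, per symbol, any rate below the difference of \eqref{main} and \eqref{leak}. By \eqref{logQ},
\begin{equation*}
\liminf_{P\to\infty}\frac{R_{km}}{L}\geq\frac{|V_{km}|\,b^\Lambda}{T(b+3)^\Lambda+2}.
\end{equation*}
The right side tends to $|V_{km}|/T$ as $b\to\infty$.
\end{proof}

We can now prove Theorem~\ref{thm:cm-ach}. Relabel the receivers so that $D_1\geq\dots\geq D_K$, and put $D_{K+1}=0$. Let $\lambda_t=D_t-D_{t+1}$, and let $\mathbf 1_t$ be the indicator vector of $\{1,\dots,t\}$. Then $D=\sum_t\lambda_t\mathbf 1_t$, and
\begin{equation}\label{layers}
D_\Sigma=\sum_tt\lambda_t,\qquad D_{\max}=\sum_t\lambda_t,\qquad D_{\min}=\lambda_K.
\end{equation}
Let $x_t$ be the share in Theorem~\ref{thm:level}(b) for $t<K$, and let $x_K$ be the share in Theorem~\ref{thm:level}(a). Since $KM+(M-1)^2-1=M(K+M-2)$, inequality \eqref{cm} becomes
\begin{equation}\label{conv}
\sum_t\lambda_t/x_t\leq1.
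\end{equation}
Each point $x_t\mathbf 1_t$ lies in the s.d.o.f. region by Lemma~\ref{transfer}. We use the corresponding code for a fraction $\lambda_t/x_t$ of the time, with independent messages and randomness in the different fractions. The leakages add up to $o(n)$, and we obtain $D$.\qed

\subsection{Proof of Theorem 3: Upper Bound}\label{sec:con}
As in \cite{FW,MXU}, we work with integer parts. We drop the superscript $n$ and write $X=(X_1,\dots,X_M)$, $\bar X=\lfloor X\rfloor$ and $R_\Sigma=\sum_kR_k$. The symbol $\lesssim$ denotes inequality up to $cn+o(n)$. Let $U$ be any collection of messages. We need two estimates:
\begin{align}
I(X;Y_r|\bar X,U)&\leq h\Big(Y_r-\sum_mh_{rm}\bar X_m\Big)-h(Z_r)\lesssim0,\label{q1}\\
H(\bar X_m|h_{rm}X_m+Z_r)&\leq H\big(\bar X_m-\lfloor X_m+Z_r/h_{rm}\rfloor\big)\lesssim0.\label{q2}
\end{align}
Both hold because the differences have bounded second moment in each letter.

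Given $U$ and the gains, the inputs are independent. By \eqref{q2}, for each $m$,
\begin{equation*}
I(X;Y_r|U)\geq I(X_m;h_{rm}X_m+Z_r|U)\gtrsim H(\bar X_m|U).
\end{equation*}
Put $S=H(\bar X)$, take $U=W_r$, and average over $m$. Since $H(\bar X|W_r)\geq S-nR_r$, this gives
\begin{equation}\label{c1}
I(X;Y_r|W_r)\gtrsim\frac{S-nR_r}{M}.
\end{equation}

At a receiver $k$, Fano's inequality and the power constraint give
\begin{equation}\label{c2}
nR_k+I(X;Y_k|W_k)\lesssim I(X;Y_k)\lesssim nL.
\end{equation}

Next, Fano's inequality and \eqref{q1} give
\begin{equation*}
H(W_k|\bar X)\leq H(W_k|Y_k)+I(X;Y_k|\bar X)\lesssim0.
\end{equation*}
Hence $H(\bar X|W)\lesssim S-nR_\Sigma$. Using the secrecy constraint \eqref{sec} and then \eqref{q1}, we find for every observer $r$ that
\begin{align}
I(X;Y_r|W_r)&=I(W_{-r};Y_r|W_r)+I(X;Y_r|W)\nonumber\\
&\lesssim H(\bar X|W)\lesssim S-nR_\Sigma.\label{c3}
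\end{align}

We now combine \eqref{c1} once with \eqref{c2} and once with \eqref{c3}:
\begin{align}
S&\lesssim MnL-(M-1)nR_k,\label{c4}\\
MnR_\Sigma-nR_r&\lesssim(M-1)S.\nonumber
\end{align}
Eliminating $S$ and letting $n\to\infty$ yields
\begin{equation}\label{c5}
MR_\Sigma+(M-1)^2R_k-R_r\leq M(M-1)L+c
\end{equation}
for every receiver $k$ and every observer $r$ with known gains. Choose $k$ with the largest rate and $r$ with the smallest. The left side of \eqref{c5} is nondecreasing in each $R_j$, so dividing by $L$ proves \eqref{cm}.\qed

\section{The Gaussian X Network with Eavesdroppers}
\subsection{Proof of Theorem 4: Achievable Regions}
For the X-KE, let $x_t$ be the share in Theorem~\ref{thm:level}(b) for all $t\leq K$. By \eqref{layers}, inequality \eqref{ke} is \eqref{conv}. Lemma~\ref{transfer} and time sharing give the result.

For the X-UE, apply the construction of Lemma~\ref{transfer} to the allocation in Theorem~\ref{thm:level}(c). The signals do not involve the gains $g_m$, and the analysis at the $K$ receivers is unchanged. It remains to bound the leakage at the eavesdropper.

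Let $v$ and $j$ denote all message and all jamming coefficients. Given $v$, the eavesdropper sees a noisy integer combination of the monomials $g_m\omega$ with $\omega\in[J_m]_0^{b+1}$. These are distinct, and their number is
\begin{equation*}
\sum_m|J_m|(b+2)^\Lambda=T(b+2)^\Lambda\leq\tau.
\end{equation*}
We apply step 3 of Lemma~\ref{transfer} with the $g_m$ as additional variables. For constant gains, Fubini's theorem shows that for almost all known gains and almost every $\theta_1$, the distance bound holds for almost every $g$. Dominated convergence then lets us average over $g$. For fading gains, the rank argument applies as it stands.

Thus $j$ can be recovered from $(Y_0,v,g)$ with vanishing error probability. By Fano's inequality and \eqref{logQ},
\begin{align*}
I(v_{km};Y_0|v_{\rm rest})&\leq I(v;Y_0)=I(v,j;Y_0)-I(j;Y_0|v)\\
&\leq\nu L\big(\eta_b+o(1)\big),
\end{align*}
where
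\begin{equation*}
\eta_b=1-\frac{T(b+2)^\Lambda}{T(b+3)^\Lambda+2}.
\end{equation*}
We include this eavesdropper in step 6. Each message loses at most $\eta_b$ degrees of freedom, and $\eta_b\to0$ as $b\to\infty$. So the points $x_t\mathbf 1_t$ with $x_t=\frac{M-1}{t+M-1}$ lie in the s.d.o.f. region. For these $x_t$, inequality \eqref{ue} is \eqref{conv}, and time sharing completes the proof.\qed

\subsection{Proof of Theorem 5: Upper Bounds}
For the X-KE, take $r$ in \eqref{c5} to be an eavesdropper, so that $R_r=0$. This gives \eqref{ke}.

For the X-UE we need the aligned image bound of \cite{DJ}, as applied to eavesdroppers in \cite{MXU}. We include a short proof under the average power constraint.

\begin{lemma}\label{ais}
For $L\geq2$ and every receiver $k$,
\begin{equation*}
I(X;Y_k)\leq I(X;Y_0|g)+n(\log L+c).
\end{equation*}
\end{lemma}
\begin{proof}
Let $A=\lfloor\sum_mh_{km}X_m\rfloor$ and $B=\lfloor\sum_mg_mX_m\rfloor$. The arguments for \eqref{q1} and \eqref{q2} give $I(X;Y_k)\leq H(A)+cn$ and $H(B|g)\leq I(X;Y_0|g)+cn$. The power constraint gives $H(A)\leq n(L+c)$. It therefore suffices to bound $H(A)-H(B|g)$ for fixed known gains.

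Write $X$ as a function of $A$ and of a random variable independent of $(A,g)$. Conditioning on that variable leaves $H(A)$ unchanged and does not increase $H(B|g)$. We may thus assume that $X$ is a function of $A$. Then $H(A)-H(B|g)=H(A|B,g)$.

Take two values $a,a'$ of $A$. At time $i$, the corresponding inputs differ by at least $c(|a_i-a'_i|-1)$ at some transmitter. The gain $g_m(i)$ of that transmitter has a bounded density, and the gains are independent. So $a$ and $a'$ produce the same $B$ with probability at most $\prod_ic/(1+|a_i-a'_i|)$.

Let $p$ be the law of $A$, and let $\beta=1/L$. Given $(B,g)$, consider the distribution proportional to $p^\beta$ on the values of $A$ compatible with $B$. Entropy is at most cross-entropy. Together with Jensen's inequality over $g$, this gives
\begin{multline*}
H(A|B,g)\leq\beta H(A)\\
+\log\sup_a\sum_{a'}p(a')^\beta\prod_i\frac{c}{1+|a_i-a'_i|}.
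\end{multline*}
By H\"older's inequality, the sum is at most
\begin{equation*}
c^n\Big(\sum_{z\in\Z}(1+|z|)^{-1/(1-\beta)}\Big)^{n(1-\beta)}\leq(c/\beta)^n.
\end{equation*}
Averaging over the known gains and using $\beta H(A)\leq cn$ proves the lemma.
\end{proof}

The derivation of \eqref{c3} uses only that the observer's gains are bounded and independent of the inputs and messages given the known gains. It therefore applies to $r=0$. We chain \eqref{c1}, the first inequality of \eqref{c2}, Lemma~\ref{ais} and \eqref{c3} to obtain
\begin{align*}
nR_k+\frac{S-nR_k}{M}&\lesssim I(X;Y_k)\lesssim I(X;Y_0|g)+n\log L\\
&\lesssim S-nR_\Sigma+n\log L.
\end{align*}
Thus $nR_\Sigma\lesssim\frac{M-1}{M}(S-nR_k)+n\log L$. By \eqref{c4}, we have $S-nR_k\lesssim Mn(L-R_k)$. Letting $n\to\infty$ gives
\begin{equation*}
R_\Sigma+(M-1)R_k\leq(M-1)L+\log L+c
\end{equation*}
for every receiver $k$. Dividing by $L$ proves \eqref{ue}.\qed

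\section{Conclusions}
We have determined the sum s.d.o.f. and the per-receiver s.d.o.f. region of the Gaussian X network with confidential messages, alone and with known or unknown eavesdroppers. The schemes come from a deterministic model whose levels form a finite abelian group. Because the levels are realized as classes of monomials in the gains, their shifts can be chosen freely. Cyclic shifts then let one jamming signal serve all receivers at once. Our results concern the total rate delivered to each receiver, and only its leading term in $\log P$. The region of all $KM$ individual rates and the gap at finite power remain open.

\end{document}
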